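\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand\CC{\mathbb C}
\newcommand\cT{\mathcal{T}}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\begin{document}

\title{Moutard removal of contour poles via the triangle inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grinevich and Novikov proved that a Moutard-type transform removes the simplest
contour pole from the coefficient of the equation for generalized analytic
functions. We give a simpler proof, in which the calculation of Laurent
coefficients is replaced by one triangle inequality, read on both sides of the
contour. The only assumption on the coefficient that enters is an upper bound
for its modulus.
\end{abstract}

\section{Introduction}

This note concerns the conjugate pair of equations
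\begin{equation}
\label{eq:ga1}
\partial_{\bar z}\psi=u\bar\psi \ \ \mbox{in} \ \ D,
\end{equation}
\begin{equation}
\label{eq:ga2}
\partial_{\bar z}\psi^+=-\bar u\,\overline{\psi^+} \ \ \mbox{in} \ \ D,
\end{equation}
with a given coefficient $u$ on $D\subset\CC$. Here $z=x+iy$ and
$\partial_{\bar z}=(\partial_x+i\partial_y)/2$. Solutions of (\ref{eq:ga1}) are
called generalized analytic functions.

The theory of Bers and Vekua \cite{Bers}, \cite{Vek} applies when $u$ is locally
in $L_p$, $p>2$. This excludes a pole of $u$ along a curve. Such poles do occur
in two-dimensional inverse scattering at fixed energy, as shown by
P.G.~Grinevich and S.P.~Novikov \cite{GN}, who also found the solvability
conditions at the curve.

To treat these poles, P.G.~Grinevich and R.G.~Novikov \cite{GRN1}, \cite{GRN2}
introduced Moutard-type transforms for (\ref{eq:ga1}), (\ref{eq:ga2}), drawing on
\cite{Mout} and on Taimanov's work on Dirac operators \cite{Taim}. The main
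theorem of their paper \cite{GRN3} (Theorem~3; we use the numbering of the arXiv
version) says that one such transform makes $u$ bounded near the simplest
contour pole. For later developments see \cite{GRN4}, \cite{GRN5}, \cite{NT}. We
know of no proof of this theorem other than the original one.

The difficulty in the theorem is to exclude a logarithmic term from the
potential that generates the transform. In \cite{GRN3} this is done by
calculation. Expansions of two solutions are inserted into (\ref{eq:ga1}) and
(\ref{eq:ga2}), the subleading coefficients are solved for, and the expansions
are multiplied. The terms that would produce the logarithm are then seen to
cancel.

We use instead a consequence that the two equations have in common,
$|\partial_{\bar z}\psi|=|u|\,|\psi|$. By the triangle inequality, it forces the
coefficient of the logarithm to have one sign when the contour is approached
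from the right, and the opposite sign when it is approached from the left. So
that coefficient is zero.

The note contains the following:
\begin{itemize}
\item A proof of the Grinevich--Novikov theorem (Theorem~\ref{th:1} in
Subsection~\ref{sec:3.2}) that solves for no Laurent coefficient and uses only
elementary calculus; see Section~\ref{sec:4};
\item A version of the theorem in which the meromorphic class conditions are
replaced by an upper bound for $|u|$; see Theorem~\ref{th:2} in
Subsection~\ref{sec:3.3}.
\end{itemize}

\section{Moutard transform and logarithmic derivatives}
\label{sec:2}

\subsection{The simple transform}

Fix solutions $f$ of (\ref{eq:ga1}) and $f^+$ of (\ref{eq:ga2}). A potential of
this pair is an imaginary-valued function $\omega=\omega_{f,f^+}$ with
\begin{equation}
\label{eq:pot}
\partial_z\omega=ff^+, \ \ \partial_{\bar z}\omega=-\overline{ff^+}.
\end{equation}
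These equations are compatible because
$\partial_{\bar z}(ff^+)=u\bar ff^+-\bar uf\overline{f^+}$ is imaginary. The
simple Moutard transform of \cite{GRN1} replaces $u$, wherever $\omega\ne0$, by
\begin{equation}
\label{eq:moutard}
\tilde u=u+\frac{f\overline{f^+}}{\omega}.
\end{equation}
Its action on solutions, and the formulas for composing and inverting such
transforms, can be found in \cite{GRN3}. They are not needed here.

\subsection{Identities for the moduli}

For a non-vanishing $C^1$ function $h$ put $Lh=\partial_{\bar z}h/h$. Then
$L(h_1h_2)=Lh_1+Lh_2$ and $Lx=1/(2x)$. Wherever $f$ and $f^+$ do not vanish,
equations (\ref{eq:ga1}), (\ref{eq:ga2}) give
\begin{equation}
\label{eq:mod1}
|Lf|=|Lf^+|=|u|.
\end{equation}
Multiplying (\ref{eq:moutard}) by the unimodular factor $\bar f/f$ and using
(\ref{eq:ga1}), (\ref{eq:pot}), we get $\tilde u\bar f/f=Lf-L\omega$. Hence
\begin{equation}
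\label{eq:mod2}
|\tilde u|=|Lf-L\omega|.
\end{equation}

Both identities have known sources. The first underlies the similarity principle
of Bers and Vekua \cite{Bers}, \cite{Vek}. The second expresses the fact, noted
in Subsection~2.2 of \cite{GRN3}, that $-if/\omega$ solves the equation with
coefficient $\tilde u$.

\section{Removing a simple pole along a contour}
\label{sec:3}

\subsection{Straight pole contour}

A real-analytic contour can be straightened locally by a holomorphic change of
variable, and Moutard transforms commute with such changes \cite{GRN2}. The
theorem of \cite{GRN3} is stated in the straightened variable, which we denote
by $z$. Let
\[
\cT_\varepsilon=\{x+iy:\ |x|\le\varepsilon,\ a\le y\le b\}, \ \
\Gamma=\{iy:\ a\le y\le b\}.
\]
Equations (\ref{eq:ga1}), (\ref{eq:ga2}) and (\ref{eq:pot}) are considered in
$\cT_\varepsilon\setminus\Gamma$. The integration constants in $\omega$ may be
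chosen independently on the two sides of $\Gamma$. All $O$-estimates refer to
$x\to0$ and are uniform in $y\in[a,b]$. A prime denotes $d/dy$.

\subsection{Coefficients of meromorphic class}
\label{sec:3.2}

Suppose that
\begin{equation}
\label{eq:u1}
u=e^{2i\phi(y)}\left(-\frac1{2x}+r_0(y)+r_1(y)x+O(x^2)\right), \ \
u+\frac{e^{2i\phi}}{2x}\in C^1(\cT_\varepsilon),
\end{equation}
where $\phi\in C^2([a,b])$ is real, and that the meromorphic class conditions of
\cite{GN}, \cite{GRN3} hold:
\begin{equation}
\label{eq:u2}
\Re r_0=0, \ \ \Im r_1=\phi''/2.
\end{equation}
Suppose also that $f$ and $f^+$ solve (\ref{eq:ga1}) and (\ref{eq:ga2}),
respectively, and that
\begin{equation}
\label{eq:f1}
f-\frac{e^{i\phi(y)}\beta(y)}{x}\in C^1(\cT_\varepsilon), \ \
f^++\frac{ie^{-i\phi(y)}\beta^+(y)}{x}\in C^1(\cT_\varepsilon),
\end{equation}
with positive $\beta,\beta^+\in C^1([a,b])$.

\begin{theorem}[Grinevich--Novikov \cite{GRN3}]
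\label{th:1}
Assume (\ref{eq:u1})--(\ref{eq:f1}), and let $\omega$ be any potential of $f$,
$f^+$. Then there is $\delta\in\,]0,\varepsilon[$ such that $\omega$ has no zeros
and $\tilde u$ is bounded in $\cT_\delta\setminus\Gamma$.
\end{theorem}

As in \cite{GRN3}, the existence of $f$ and $f^+$ is part of the hypothesis. The
further assumptions made there on derivatives of the remainders of $f$ and $f^+$
have been omitted.

\subsection{A condition on the modulus alone}
\label{sec:3.3}

We obtain Theorem~\ref{th:1} as a special case of the following statement.

\begin{theorem}
\label{th:2}
Suppose that, for some constant $C$,
\begin{equation}
\label{eq:u3}
2|xu|\le1+Cx^2 \ \ \mbox{in} \ \ \cT_\varepsilon\setminus\Gamma.
\end{equation}
Let (\ref{eq:ga1}), (\ref{eq:ga2}) have solutions
\begin{equation}
\label{eq:f2}
f=\frac{A(y)}{x}+g, \ \ f^+=\frac{A^+(y)}{x}+g^+,
\end{equation}
where $g,g^+\in C^1(\cT_\varepsilon)$, $A,A^+\in C^1([a,b])$, and $B=iAA^+$ is
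positive. Then the conclusion of Theorem~\ref{th:1} holds for any potential
$\omega$ of $f$, $f^+$.
\end{theorem}

Both theorems are proved in Section~\ref{sec:4}.

\begin{remark}
In (\ref{eq:u3}) one cannot replace $Cx^2$ by $C|x|$, and one cannot impose the
bound on one side of $\Gamma$ only. Indeed, for a constant $c>0$ take
\[
u=-\frac1{2x}+c, \ \ f=\frac{e^{2cx}}{x}, \ \ f^+=-if.
\]
Then (\ref{eq:ga1}), (\ref{eq:ga2}), (\ref{eq:f2}) hold with $B=1$, and
$2|xu|=|1-2cx|$. But $\omega=2i/x-8ic\log|x|+O(1)$, so that
$\tilde u=2c\log|x|+O(1)$ is unbounded on both sides.
\end{remark}

\section{Proofs of Theorems~\ref{th:1} and \ref{th:2}}
\label{sec:4}

\subsection{Proof of Theorem~\ref{th:2}}

By (\ref{eq:f2}),
\[
Q:=ix^2ff^+=B(y)+xq, \ \ \mbox{where} \ \
q=i(Ag^++A^+g+xgg^+)\in C^1(\cT_\varepsilon).
\]
The $C^1$ functions $xf$ and $xf^+$ have no zeros on $\Gamma$. After decreasing
$\varepsilon$, they have none in $\cT_\varepsilon$. Thus $L(xf)$ and $LQ$ are
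continuous in $\cT_\varepsilon$.

By (\ref{eq:mod1}), the triangle inequality and (\ref{eq:u3}),
\begin{equation}
\label{eq:key}
x\Re LQ=\Re\left(1+xLf+xLf^+\right)\ge1-2|xu|\ge-Cx^2.
\end{equation}
Divide by $x$. The limit $x\to+0$ gives $\Re LQ\ge0$ on $\Gamma$, and the limit
$x\to-0$ gives $\Re LQ\le0$ on $\Gamma$. But on $\Gamma$ we have
$LQ=(q+iB')/(2B)$ with $B$ real. Hence $\Re q=0$ on $\Gamma$, and so
$\Re q=O(x)$.

By (\ref{eq:pot}), $\partial_x\omega=-2i\Re Q/x^2$. Therefore
$\partial_x(\omega-2iB/x)=-2i\Re q/x$ is bounded. Integrating from the sides
$x=\pm\varepsilon$, on which $\omega$ is continuous, we obtain
\begin{equation}
\label{eq:omega}
x\omega=2iB+O(x).
\end{equation}
Since $\min B>0$, it follows that $\omega\ne0$ in $\cT_\delta\setminus\Gamma$ for
small $\delta$. There, by (\ref{eq:pot}) and (\ref{eq:omega}),
\[
L\omega=\frac{-i\bar Q}{x\cdot x\omega}=-\frac1{2x}+O(1), \ \ \mbox{while} \ \
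Lf=-\frac1{2x}+L(xf)=-\frac1{2x}+O(1).
\]
By (\ref{eq:mod2}), $\tilde u$ is bounded. \hfill$\square$

\subsection{Proof of Theorem~\ref{th:1}}

By (\ref{eq:u1}), the functions $r_0$, $r_1$ are continuous, and $r_0$ is
imaginary by (\ref{eq:u2}). Hence
\[
2|xu|=|1-2xr_0|+O(x^2)=\sqrt{1+4x^2|r_0|^2}+O(x^2)=1+O(x^2),
\]
which gives (\ref{eq:u3}). Condition (\ref{eq:f1}) is (\ref{eq:f2}) with
$A=e^{i\phi}\beta$, $A^+=-ie^{-i\phi}\beta^+$ and $B=\beta\beta^+>0$. So
Theorem~\ref{th:2} applies. \hfill$\square$

\begin{remark}
The asymptotics (\ref{eq:omega}), reached by integrating the derivative of
$\omega$, is also the intermediate goal in \cite{GRN3}, and neither proof uses
the condition on $\Im r_1$. The new step is inequality (\ref{eq:key}). It
replaces the determination of the subleading coefficients of $f$ and $f^+$ and
the cancellation in their product. With (\ref{eq:mod2}), the final comparison of
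the phases of $u$ and $f\overline{f^+}$ also becomes unnecessary.
\end{remark}

\end{document}
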